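\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal L}
\newcommand{\fS}{\mathfrak S}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\title{Error terms for prime pairs and for sums of two primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E(N)$ be the sum, over all nonzero differences, of the squared errors in the Hardy--Littlewood formula for prime pairs up to $N$. We prove that $E(N)\gg N^2(\log N)^2$ for every large $N$, as conjectured by Chou, Haag, Huryn and Ledoan. To do so we lower the constant in Goldston's upper bound for the $L^1$ norm of the exponential sum over primes. We also show that the error in the Hardy--Littlewood formula for Goldbach's problem is $\Omega\big((n\log\log n)^{1/2}\log n\big)$, which sharpens a 1973 theorem of Montgomery and Vaughan.
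\end{abstract}

\maketitle

\section*{0. Introduction}

Hardy \& Littlewood [11] predicted that the sums
\[
\psi_2(N;h)=\sum_{\substack{m,n\le N\\ n-m=h}}\Lambda(m)\Lambda(n),
\qquad R(n)=\sum_{m+m'=n}\Lambda(m)\Lambda(m')
\]
are close to $(N-|h|)\fS(h)$ and $n\fS(n)$ respectively. Here $h\ne0$,
\[
\fS(h)=\sum_{q=1}^\infty\frac{\mu(q)^2}{\phi(q)^2}c_q(h)
=\prod_p\Big(1+\frac{c_p(h)}{(p-1)^2}\Big),\tag{1}
\]
and $c_q$ is Ramanujan's sum. Montgomery \& Vaughan [16] found a limit to the accuracy of the second prediction, namely
\[
R(n)-n\fS(n)=\Omega(n^{1/2}\log n).\tag{2}
\]
Put $e(\alpha)=e^{2\pi i\alpha}$ and $S(\alpha)=\sum_{n\le N}\Lambda(n)e(n\alpha)$. The reason for (2) is that $S(\alpha)^2$ has $L^1$ norm $\sim N\log N$, and the major arcs account for only half of this. For prime pairs the generating function is $|S(\alpha)|^2$. The missing half is then absorbed by the term $h=0$, and the argument gives nothing.

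Chou, Haag, Huryn \& Ledoan [3] took up this problem. They put
\[
E(N)=\sum_{1\le|h|\le N}\big(\psi_2(N;h)-(N-|h|)\fS(h)\big)^2,
\]
conjectured that $E(N)\sim cN^2(\log N)^2$ for some $c>0$, and posed separately the \emph{Prime Pair Error Lower Bound Conjecture}
\[
E(N)\gg N^2(\log N)^2.\tag{3}
\]
They proved that $E(N)=\Omega\big(N^2(\log\log\log N)^2\big)$. They also showed that (3) would follow from any reduction of the constant in Goldston's inequality [7],
\[
\Big(\int_0^1|S(\alpha)|\,d\alpha\Big)^2\le\Big(\frac12+o(1)\Big)N\log N.\tag{4}
\]
What must be excluded is that $|S(\alpha)|$ is nearly constant on the minor arcs. In this paper we exclude it, and so prove (3) unconditionally. We then return to Goldbach's problem and improve (2).

As in Vaughan [20], we compare $S(\alpha)$ with a function built from Farey fractions. Our denominators exceed $N^{1/2}$, so that the arcs overlap. Given real coefficients $\lambda(q)$ of finite support, let
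\[
G(\alpha)=\sum_q\frac{\lambda(q)}q
\sum_{\substack{a\in\mathbb Z,\ (a,q)=1\\|\alpha-a/q|\le\Delta}}
e\big(x(\alpha-a/q)\big).\tag{5}
\]
This function has period $1$. Our first task is to choose $\lambda$ so that it correlates with $\mu$, while the fourth moment of $G$ is small.

\begin{theorem}
Let $N$ be a large integer, and suppose that
\[
\Big|\sum_{p\le N}\chi(p)\log p\Big|\le10^{-20}N\tag{6}
\]
for every primitive character $\chi$ with conductor in $(1,N^{1/4}]$. Then there are real numbers $\lambda(q)\ll1$, supported on $N^{1/2}<q\le N^{3/5}$, such that
\[
\sum_q\frac{\lambda(q)\mu(q)}q\gg\log N\tag{7}
\]
and
\[
\int_0^1|G(\alpha)|^4\,d\alpha\ll(\Delta\log N)^2\tag{8}
\]
for $0\le x\le N$ and $1/8\le N\Delta\le\log N$. The implied constants are absolute.
\end{theorem}

The right side of (8) comes from the quadruples of fractions that are equal in pairs. Moments of sums over fractions are divided in this way by Montgomery \& Vaughan [18] and by Montgomery \& Soundararajan [15], who can estimate the unpaired terms in absolute value. Here those terms are too numerous by a power of $N$, and we need cancellation. The denominators of four neighboring fractions are linear forms in two variables, so it suffices to save a power of $N$ in the Gowers norm $U^3$ of $\lambda$. For $\lambda=\mu$ this norm tends to $0$ by work of Green \& Tao [10], but their method does not save a power. We use a modification of $\mu$, and adapt the degree lowering argument of Peluse \& Prendiville [19].

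Theorem 1 implies that the part of $S(\alpha)$ coming from an interval of length $\eta N$ is spread over a set of $\alpha$ whose measure is bounded below independently of $\eta$. A polynomial of nearly constant modulus behaves in the opposite way, since near most points it resembles a single exponential. (Compare Erd\'elyi [4] on ultraflat polynomials.) The case in which (6) fails is easier, and we obtain the following with no hypothesis.

\begin{theorem}
There is an absolute constant $c>0$ such that
\[
\Big(\int_0^1|S(\alpha)|\,d\alpha\Big)^2\le\Big(\frac12-c\Big)N\log N
\]
for all sufficiently large $N$.
\end{theorem}

\begin{corollary}
The bound $E(N)\gg N^2(\log N)^2$ holds for all sufficiently large $N$.
\end{corollary}

In particular, for every large $N$ some difference $h$ has an error $\gg N^{1/2}\log N$. We prove nothing about a fixed $h$, and the conjectured asymptotic formula for $E(N)$ remains open.

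The estimate (2) comes from a mean square over all $n$, and we know of no later improvement of it. We gain an unbounded factor by taking the mean square over those $n$ for which $\fS(n)$ is largest.

\begin{theorem}
We have
\[
\limsup_{n\to\infty}\frac{|R(n)-n\fS(n)|}{(n\log\log n)^{1/2}\log n}>0.
\]
\end{theorem}

The proof is independent of Theorems 1 and 2. If the error is small, then the Riemann Hypothesis holds for the $L$-functions of squarefree conductor; deductions of this kind are due to Granville [9] and Bhowmik \& Ruzsa [1]. The zeros of these $L$-functions then force the error to be large. We detect them by positivity, in the way that Goldston [6] bounds averages of the pair correlation function.

Throughout, $\cL=\log N$. A star restricts a sum to primitive characters, and $\delta_\chi$ is $1$ if $\chi$ is principal and $0$ otherwise. Other notation is local to the section in which it is introduced.

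\section*{1. Proof of Theorem 1}

We need Gallagher's prime number theorem [5], in the form given in Lemma 4.3 of Montgomery \& Vaughan [17].

\begin{lemma}
There are absolute constants $c_1,c_2>0$ with the following property. To each $P\ge2$ there corresponds at most one exceptional pair, consisting of a primitive nonprincipal character $\tilde\chi$ of conductor at most $P$ and a real zero $\tilde\beta<1$ of $L(s,\tilde\chi)$. For an interval $J\subseteq(0,Z]$ of length $h$, put
\[
\theta^\sharp(J,\chi)=\sum_{p\in J}\chi(p)\log p-\delta_\chi\sum_{n\in J}1
+\mathbf 1_{\chi=\tilde\chi}\sum_{n\in J}n^{\tilde\beta-1}.
\]
If $\exp(\sqrt{\log Z})\le P\le Z^{c_2}$, then
\[
\sum_{q\le P}\ \sumstar_{\chi\bmod q}|\theta^\sharp(J,\chi)|
\ll(h+Z/P)\exp\Big(-c_1\frac{\log Z}{\log P}\Big).
\]
\end{lemma}

We assume (6) for the rest of this section. Let $\sigma>0$ be a sufficiently small absolute constant, and put
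\[
Y=N^{1/20},\quad Q=N^\sigma,\quad \kappa=\frac{\sigma}{5000},\quad
\delta=\frac{\kappa}{200},\quad X=N^{1/2+\delta}.
\]
We first reweight the primes so as to obtain a prime number theorem with a power saving.

\begin{lemma}
There are real weights $\varpi(p)$, with $\frac23\log p\le\varpi(p)\le\frac43\log p$, such that
\[
\sum_{Y<p\le t}\varpi(p)\chi(p)=\delta_\chi(t-Y)+O(t/Q)\tag{9}
\]
for $Y\le t\le Y^4$ and every character $\chi$ of modulus at most $Q$.
\end{lemma}

\begin{proof}
Take $P=Q^2$ in Lemma 1. If there is an exceptional pair, then (6) and the case $J=(0,N]$, $Z=N$ give $N^{\tilde\beta-1}\le2\cdot10^{-20}$, provided that $\sigma$ is small. Hence $Y^{\tilde\beta-1}<1/8$.

Cover $(Y,Y^4]$ by consecutive intervals $J=(t,t+h]$ with $h=t/Q$. Fix one of them, and put $m(\chi)=h^{-1}\sum_{p\in J}\chi(p)\log p$. By Lemma 1 with $Z=2t$,
\[
\sum_{q\le Q^2}\ \sumstar_{\chi\bmod q}|m(\chi)-\delta_\chi|\le\frac14.\tag{10}
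\]
Consider the matrix $A=\big(m(\chi\overline{\chi'})\big)$ indexed by the primitive characters of conductor at most $Q$. The primes in $J$ exceed $Q^2$, so we may replace $\chi\overline{\chi'}$ by the primitive character that induces it. In any one column these primitive characters are distinct. Thus by (10) the operator $A-I$ has norm at most $1/4$ on $\ell^1$.

It follows that there is a vector $(b_\chi)$ with $A(b_\chi)=(\delta_\chi)$ and $\sum_\chi|b_\chi-\delta_\chi|\le1/3$. For $p\in J$ put $\rho(p)=\sum_\chi b_\chi\overline\chi(p)$. Then $|\rho(p)-1|\le1/3$, and
\[
\sum_{p\in J}\rho(p)\chi(p)\log p=\delta_\chi h
\]
for all $\chi$ of modulus at most $Q$. By conjugation, the same equations hold with $\operatorname{Re}\rho$ in place of $\rho$. We take $\varpi(p)=\operatorname{Re}\rho(p)\log p$. The only error in (9) then arises from one incomplete interval.
\end{proof}

Next we balance primes against products of two primes. Let
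\[
\ell(t)=\min\big(\log(t/Y^2),\log(Y^4/t)\big)\qquad(Y^2\le t\le Y^4),
\]
and let $\ell(t)=0$ otherwise. Then $\int_0^t\ell(s)\,ds$ is the area of the part of the square $(Y,Y^2]^2$ in which $uv\le t$. Define
\[
g(m)=\frac1{\cL^2}\Big(\sum_{\substack{pp'=m\\Y<p,p'\le Y^2}}\varpi(p)\varpi(p')
-\mathbf 1_{m\ \mathrm{prime}}\,\varpi(m)\ell(m)\Big),
\qquad\beta(n)=\sum_{mr=n}g(m)\mu(r).
\]
The function $g$ is bounded, is supported in $(Y^2,Y^4]$, and satisfies $g(m)\mu(m)\ge0$. An integer $n\le N$ has at most $20$ prime factors exceeding $Y$, so $\beta(n)\ll1$ for $n\le N$.

\begin{lemma}
If $N^{2/5}\le M\le N$, then $\sum_{n\le M}\beta(n)e(n\vartheta)\ll MQ^{-1/4}$ uniformly in $\vartheta$.
\end{lemma}

\begin{proof}
Let $\chi$ have modulus at most $Q$. We apply (9) to $p'$ and then to $p$ in the first term of $g$, and use (9) with partial summation in the second. Each term contributes $\delta_\chi\cL^{-2}\int_0^t\ell(s)\,ds+O(t/Q)$ to $\sum_{m\le t}g(m)\chi(m)$, with opposite signs. The integers in the support of $g$ have no prime factor $\le Q$. Hence
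\[
\sum_{\substack{m\le t\\m\equiv b\ (\mathrm{mod}\ k)}}g(m)\ll t/Q\tag{11}
\]
for all $t>0$, all $k\le Q$ and all $b$.

Choose a reduced fraction $a/k$ with $k\le MQ^{-2/3}$ and $|\vartheta-a/k|\le Q^{2/3}/(kM)$. If $k\le Q^{2/3}$, then by (11) and partial summation
\[
\sum_{m\le M/r}g(m)e(mr\vartheta)\ll\frac{kM}{rQ}\Big(1+\frac{Q^{2/3}}k\Big)\ll\frac Mr Q^{-1/3},
\]
and we sum over $r\le M$.

Suppose instead that $k>Q^{2/3}$. The terms with $r\le Y^2$ contribute $O(Y^6)$. By Vinogradov's bilinear estimate for bounded coefficients [12, Lemma 13.8], the other terms contribute
\[
\ll\big(MY^{-2}+M/k+k\big)^{1/2}M^{1/2}\cL^2\ll MQ^{-1/3}\cL^2.
\]
Both bounds suffice.
\end{proof}

We now put $P_0=Q^{1/40}$, and define
\[
\lambda(q)=-\sum_{\substack{p\mid q\\P_0<p\le P_0^2}}\beta(q/p)\qquad(N^{1/2}<q\le X),\tag{12}
\]
with $\lambda(q)=0$ for all other integers $q$. Since $\sigma$ is fixed, $\lambda(q)\ll1$.

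Choose a prime $N'$ with $4X<N'\le8X$, and regard functions supported in $[1,2X]$ as functions on $\mathbb Z/N'\mathbb Z$. We write $\mathbb E$ for an average over this group. The norm of Gowers [8] is given by
\[
\|F\|_{U^3}^8=\mathbb E_h\sum_{j\bmod N'}\big|\mathbb E_n\,F(n+h)\overline{F(n)}e(jn/N')\big|^4.
\]
It is unchanged when $F$ is multiplied by an additive character. We use the generalized von Neumann inequality, which comes from three applications of Cauchy's inequality. Suppose that $l_1,\dots,l_4$ are nonzero linear forms in two variables modulo $N'$, that none of $l_2,l_3,l_4$ is a multiple of $l_1$, and that $|F_i|\le1$ for $i\ge2$. Then
\[
\Big|\mathbb E_{s,t}\prod_{i=1}^4F_i\big(l_i(s,t)\big)\Big|\le\|F_1\|_{U^3}.\tag{13}
\]

\begin{lemma}
If $\mathcal A\subseteq(N^{1/2},X]$ is an arithmetic progression, then $\|\lambda\mathbf 1_{\mathcal A}\|_{U^3}\ll N^{-\kappa}$.
\end{lemma}

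\begin{proof}
Divide the primes in (12) into $O(\cL)$ sets $\mathcal P\subseteq(P,2P]$ with $P_0\le P\le P_0^2$. Fix one such set, put $M=X/P$, and for the rest of this proof restrict $\beta$ to the integers in $[1,M]$. By Lemma 3,
\[
\sup_\vartheta\Big|\sum_m\beta(m)e(m\vartheta)\Big|\ll MP^{-4}.\tag{14}
\]
Let $F_p(n)=\beta(n/p)$ if $p\mid n$ and $F_p(n)=0$ otherwise, and put $F=\sum_{p\in\mathcal P}F_p$. Then $F$ is real, bounded, and supported in $[1,2X]$. The function $-\lambda\mathbf 1_{\mathcal A}$ is the sum of the functions $F\mathbf 1_{\mathcal A}$, and the Fourier coefficients of $\mathbf 1_{\mathcal A}$ have absolute sum $O(\cL)$. It is therefore enough to show that $\|F\|_{U^3}\ll P^{-1/112}$.

For $|h|<2X$ choose $\vartheta_h$ to maximize $|\sum_nF(n)F(n+h)e(n\vartheta_h)|$, and let $\Sigma$ be the sum of these maxima. By Parseval's identity, $\|F\|_{U^3}^8\ll X^{-2}\Sigma$. For suitable $z_h$ of modulus $1$,
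\[
\Sigma=\sum_{p\in\mathcal P}\sum_nF(n)\sum_hz_hF_p(n+h)e(n\vartheta_h).
\]
We apply Cauchy's inequality in $p$ and $n$. The product $F_p(n+h)F_p(n+h')$ vanishes unless $h'=h+pk$ with $|k|<M$. Thus
\[
\Sigma^2\ll PX\sum_{|k|<M}\sum_{p,h}B_k\big(p(\vartheta_{h+pk}-\vartheta_h)\big),\tag{15}
\]
where $h$ and $h+pk$ both lie in $(-2X,2X)$, and
\[
B_k(\xi)=\Big|\sum_m\beta(m)\beta(m+k)e(m\xi)\Big|\ll M.
\]

Put $\eta=P^{-1/7}$, and let $\|\cdot\|$ denote the distance to the nearest integer. Call $k$ \emph{bad} if there are $\xi$ and an integer $s$ such that
\[
B_k(\xi)\ge\eta M,\qquad 1\le s\le16P^3,\qquad\|s\xi\|\le32P^3/M.\tag{16}
\]
Let $\mathfrak N$ be the set of $\xi$ modulo $1$ for which $\|s\xi\|\le48P^3/M$ for some such $s$. Its measure is $O(P^6/M)$. Since $B_k$ has Lipschitz constant $O(M^2)$, each bad $k$ satisfies $\int_{\mathfrak N}B_k^2\gg\eta^3M$. On the other hand, Parseval's identity and (14) give $\sum_kB_k(\xi)^2\ll M^3P^{-8}$ for every $\xi$. Hence there are $\ll\eta^{-3}P^{-2}M\ll\eta M$ bad values of $k$. These values, together with those for which $|k|\le\eta M$, contribute $O(\eta PXM^2)$ to the multiple sum in (15).

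Now fix any other $k$. By the large sieve, a maximal $1/M$-spaced subset of $\{\xi:B_k(\xi)\ge\eta M\}$ has $O(\eta^{-2})$ members. For each member $\xi$, form a bipartite graph on two copies of the integers in $(-2X,2X)$, by joining $h$ to $h+pk$ when $p\in\mathcal P$ and
\[
\|p(\vartheta_{h+pk}-\vartheta_h)-\xi\|\le1/M.
\]

We claim that this graph has no cycle of length $4$. The edges of such a cycle would correspond to primes with $p_1+p_2=p_3+p_4$ and $p_1\ne p_3,p_4$. The associated differences $d_i$ of the $\vartheta_h$ would satisfy
\[
d_1+d_2-d_3-d_4=0,\qquad\|p_id_i-\xi\|\le1/M.
\]
On multiplying the equation by $p_1p_2p_3p_4$, we would have $\|s\xi\|\le32P^3/M$ with
\[
s=p_1p_2p_3p_4\Big(\frac1{p_1}+\frac1{p_2}-\frac1{p_3}-\frac1{p_4}\Big)
=(p_1+p_2)(p_3-p_1)(p_4-p_1).
\]
Here $1\le|s|\le16P^3$, so $k$ would be bad by (16). This proves the claim.

A graph on $V$ vertices with no such cycle has $O(V^{3/2})$ edges [13]. We apply this in each residue class modulo $k$, and find that the number of edges is
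\[
\ll|k|(X/|k|)^{3/2}\le X(P/\eta)^{1/2}.
\]
For our value of $k$ the sum over $p$ and $h$ in (15) is therefore
\[
\ll\eta MPX+M\eta^{-2}X(P/\eta)^{1/2}\ll\eta MPX.
\]
Altogether $\Sigma^2\ll\eta X^4$. Thus $\|F\|_{U^3}\ll\eta^{1/16}=P^{-1/112}$, as required.
\end{proof}

With these lemmas we can prove Theorem 1. If $q=pmr$ is squarefree, then $-g(m)\mu(r)\mu(q)=g(m)\mu(m)\ge0$. We keep only those $m$ that are products of two distinct primes, and see that
\[
\sum_q\frac{\lambda(q)\mu(q)}q\ge\sum_{P_0<p\le P_0^2}\frac1p
\sum_{\mu(m)=1}\frac{g(m)}m
\sum_{\substack{N^{1/2}<pmr\le X\\(r,pm)=1}}\frac{\mu(r)^2}r\gg\delta\cL.
\]
This is (7).

To prove (8) we expand the fourth power in terms of reduced fractions $r_i=a_i/q_i$:
\[
\int_0^1|G|^4=\sum_{r_1,\dots,r_4}\Big(\prod_{i=1}^4\frac{\lambda(q_i)}{q_i}\Big)
e\big(x(r_3+r_4-r_1-r_2)\big)\Big(2\Delta-\max_{i,j}|r_i-r_j|\Big)_+.\tag{17}
\]
The quadruples are counted up to simultaneous translation by an integer.

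Consider first the terms in which every $r_i$ is equal to another. For given $q,q'$, there are at most $4\Delta qq'$ pairs with $0<|a/q-a'/q'|\le2\Delta$, up to translation. This is because $aq'-a'q$ is a multiple of $(q,q')$, and takes each such value at most $(q,q')$ times. The paired terms therefore contribute
\[
\ll\Delta\sum_{q>N^{1/2}}\frac1{q^3}+\Delta^2\sum_{q,q'\le X}\frac1{qq'}\ll(\Delta\cL)^2.\tag{18}
\]

In each remaining term some fraction differs from the other three. We fix the pattern of equalities, and relabel so that this fraction is $r_1$. The last two factors in (17) then form a function $J(r_1-r_2,r_1-r_3,r_1-r_4)$. It satisfies $|J|\le2\Delta$ and has Lipschitz constant $O(N\Delta)$.

Choose integers $b,y$ with $a_1y-bq_1=1$, and write
\[
(a_i,q_i)=u_i(a_1,q_1)+v_i(b,y)\qquad(i=2,3,4)
\]
as an identity of vectors. Then $u_i$ and $v_i$ are coprime, and $r_1-r_i=v_i/(q_1q_i)$. Put $D=N^{3\delta}$. In a nonzero term all the determinants $a_iq_j-a_jq_i$ have modulus at most $2\Delta X^2\le D$. In particular $0<|v_i|\le D$. Exactly one choice of $(b,y)$ gives $0\le u_2<|v_2|$. With this choice $|u_i|\le2D$, since $u_iv_2-u_2v_i=a_iq_2-a_2q_i$.

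Conversely, the $u_i$, the $v_i$ and the coprime pair $q_1,y$ determine the quadruple up to translation. The pattern of equalities depends only on the $u_i$ and $v_i$. Hence the unpaired terms fall into $O(D^6)$ sums of the form
\[
\sum_{(q_1,y)=1}\lambda(q_1)\lambda(q_2)\lambda(q_3)\lambda(q_4)\,\omega(q_1,y),\tag{19}
\]
where
\[
q_i=u_iq_1+v_iy,\qquad
\omega(q_1,y)=\frac1{q_1q_2q_3q_4}J\Big(\frac{v_2}{q_1q_2},\frac{v_3}{q_1q_3},\frac{v_4}{q_1q_4}\Big).
\]
We need only consider points at which all the $q_i$ exceed $N^{1/2}$, and there $\omega\ll\Delta N^{-2}$.

Put $T=D^{10}$. We detect the coprimality in (19) by summing $\mu(d)$ over the common divisors $d$ of $q_1$ and $y$. For a given $d$ there are at most $(X/d)^2$ nonzero terms, since $d$ divides $q_1$ and $q_2$, and these determine $y$. So the values $d>T$ contribute $O(\Delta N^{-2}X^2/T)$.

For $d\le T$ we take $q_1$ and $q_2$ as the variables. The conditions on them are $d\mid q_1$ and $dv_2\mid q_2-u_2q_1$, and we have
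\[
q_i=\frac{(u_iv_2-u_2v_i)q_1+v_iq_2}{v_2}\qquad(i=3,4).\tag{20}
\]
Divide $(N^{1/2},X]$ into $T$ equal intervals, and each of these into residue classes modulo $d|v_2|$. The permitted pairs $(q_1,q_2)$ then form a union of $O(T^4D^2)$ products $\mathcal A_1\times\mathcal A_2$ of progressions. On one such product each $q_i$ varies by $O(DX/T)$, so $\omega$ varies by $O(\Delta N^{-2}D^3/T)$. We replace $\omega$ by a constant on each product. The total error, over all $d\le T$, is $O(\Delta N^{-2}X^2D^3/T)$.

On $\mathcal A_1\times\mathcal A_2$ each of $q_3,q_4$ lies in an interval of length less than $N'$. Thus $\lambda(q_3)$ and $\lambda(q_4)$ may be regarded as bounded functions of the forms (20) modulo $N'$. Neither form is a multiple of $q_1$, because $0<|v_i|<N'$. By (13) and Lemma 4,
\[
\sum_{q_1\in\mathcal A_1}\sum_{q_2\in\mathcal A_2}\lambda(q_1)\lambda(q_2)\lambda(q_3)\lambda(q_4)\ll X^2N^{-\kappa}.
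\]
Since $N^{-2}X^2\ll D\Delta$, the unpaired terms contribute in all
\[
\ll D^7\Delta^2\big(D^3/T+T^5D^2N^{-\kappa}\big)=\Delta^2\big(1+D^{59}N^{-\kappa}\big)\ll\Delta^2.
\]
Together with (18), this gives (8).

\section*{2. Proof of Theorem 2}

Put $Q=N^{1/2}\cL^{-2}$. Let $\mathfrak M$ be the union of the arcs $|\alpha-a/q|\le\cL/N$ with $q\le Q$ and $(a,q)=1$, and let $\mathfrak m$ be its complement modulo $1$. The arcs are disjoint, and $\mathfrak M$ has measure $O(\cL^{-3})$. The next lemma gives (4). Its proof uses a device of Bombieri \& Davenport [2].

\begin{lemma}
We have $\int_{\mathfrak m}|S|^2\le(\frac12+o(1))N\cL$. If {\rm(6)} fails for some primitive character with conductor in $(1,N^{1/4}]$, then $\frac12$ may be replaced by a smaller absolute constant.
\end{lemma}

\begin{proof}
We may restrict $S$ to the primes in $(N^{1/2},N]$, since the other terms have $L^2$ norm $O(N^{1/4}\cL)$. Let $S(t,\chi)=\sum\chi(p)e(pt)\log p$, summed over these primes. For $q\le Q$,
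\[
\sum_{\substack{a\bmod q\\(a,q)=1}}|S(a/q+t)|^2=\frac1{\phi(q)}\sum_{\chi\bmod q}|\tau(\chi)|^2|S(t,\chi)|^2.
\]
If $\chi$ has conductor $k$, and $q=kr$ with $r$ squarefree and prime to $k$, then the Gauss sum satisfies $|\tau(\chi)|^2=k$. We use the standard inequality
\[
\frac k{\phi(k)}\sum_{\substack{r\le Q/k\\(r,k)=1}}\frac{\mu(r)^2}{\phi(r)}\ge\log\frac Qk
\]
to deduce that
\[
\int_{\mathfrak M}|S|^2\ge\sum_{k\le Q}\log\frac Qk\ \sumstar_{\chi\bmod k}\int_{-\cL/N}^{\cL/N}|S(t,\chi)|^2\,dt.
\]
By the prime number theorem the term $k=1$ is $(\frac12+o(1))N\cL$. If (6) fails for $\chi$, then $|S(t,\chi)|\gg N$ on an interval of length $\gg1/N$ about $0$, because the derivative in $t$ is $O(N^2)$. That character then contributes $\gg N\cL$ as well. Since $\int_0^1|S|^2\sim N\cL$, both assertions follow.
\end{proof}

Fix a smooth function $w$ supported in $[-1,1]$, with $0\le w\le1$ and with $w=1$ on $[-\frac12,\frac12]$. For $f(\alpha)=\sum_{0\le n\le N}a_ne(n\alpha)$ and $\eta>0$, put
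\[
f(\alpha;\xi)=\sum_na_nw\Big(\frac{n/N-\xi}\eta\Big)e(n\alpha).
\]

\begin{lemma}
Let $N\to\infty$ through a sequence, and let $f=f_N$ be polynomials as above. Suppose that $\|f\|_2\ll1$ and that $|f|\to1$ in measure on $[0,1]$. Then for each fixed $\eta>0$,
\[
\limsup\int_0^1\!\!\int_0^1|f(\alpha;\xi)|\,d\xi\,d\alpha\le3\eta.
\]
\end{lemma}

\begin{proof}
Let $\mathcal F_A$ be the set of entire functions with
\[
|F(z)|\le A(1+|z|)^2e^{4\pi|\operatorname{Im}z|}.
\]
By Montel's theorem this set is compact for locally uniform convergence.

Put $F_\alpha(z)=f(\alpha+z/N)$. Let $K(z)=\int w(u/2)e(uz)\,du$. Since $w(u/2)=1$ for $0\le u\le1$, we have $F_\alpha(z)=\int_{\mathbb R}F_\alpha(t)K(z-t)\,dt$. Also $K(z)\ll(1+|z|)^{-2}e^{4\pi|\operatorname{Im}z|}$. Hence $F_\alpha\in\mathcal F_{A(\alpha)}$, where
\[
A(\alpha)=C\int_{\mathbb R}\frac{|F_\alpha(t)|}{(1+|t|)^2}\,dt
\]
and $C$ is absolute. By Minkowski's inequality, $\int_0^1A(\alpha)^2\,d\alpha\ll1$.

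With $\widehat w(t)=\int w(u)e(-ut)\,du$, define
\[
\Phi(F)=\int_0^1\Big|\int_{\mathbb R}F(t)\eta\widehat w(\eta t)e(-\xi t)\,dt\Big|\,d\xi,
\qquad
\Psi(F)=\int_{\mathbb R}\frac{\min\big(1,\big||F(t)|-1\big|\big)}{1+t^2}\,dt.
\]
Both are continuous on $\mathcal F_A$, by dominated convergence. By Fourier inversion $\Phi(F_\alpha)=\int_0^1|f(\alpha;\xi)|\,d\xi$. We also have $\Phi(F_\alpha)\ll_\eta A(\alpha)$.

Suppose that $F\in\mathcal F_A$ and $\Psi(F)=0$. Then $F(z)\overline{F(\bar z)}=1$ on the real line, and hence everywhere. Thus $F$ has no zeros, and by Hadamard's theorem $F(z)=e(uz+v)$ with $u$ and $v$ real. For this function
\[
\Phi(F)=\int_0^1w\Big(\frac{u-\xi}\eta\Big)\,d\xi\le2\eta.
\]
By compactness there is an $\varepsilon=\varepsilon(A,\eta)>0$ such that $\Phi(F)\le3\eta$ whenever $F\in\mathcal F_A$ and $\Psi(F)<\varepsilon$.

Our hypothesis gives $\int_0^1\Psi(F_\alpha)\,d\alpha\to0$. So the $\alpha$ with $A(\alpha)\le A$ contribute at most $3\eta+o(1)$ to $\int_0^1\Phi(F_\alpha)\,d\alpha$. The other $\alpha$ contribute $O_\eta(1/A)$. As $A$ is arbitrary, the lemma follows.
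\end{proof}

Suppose now that Theorem 2 is false, and put $f=(N\cL/2)^{-1/2}S$. Then $\|f\|_1\ge1-o(1)$ as $N\to\infty$ through some sequence, to which we restrict $N$. Since $\|f\|_2\ll1$ and the measure of $\mathfrak M$ tends to $0$, we have $\int_{\mathfrak m}|f|\ge1-o(1)$. By Cauchy's inequality and Lemma 5, the hypothesis of Theorem 1 holds for all large $N$ in the sequence. Moreover
\[
\int_{\mathfrak m}(|f|-1)^2\le\int_{\mathfrak m}|f|^2-2\int_{\mathfrak m}|f|+1\le o(1),
\]
so Lemma 6 applies to $f$.

Fix $0<\eta\le1/4$. Let $1/3\le\xi\le2/3$, put $H=\eta N$, $x=\xi N$, $\Delta=1/(8H)$, and write
\[
S_x(\alpha)=\sum_n\Lambda(n)w\Big(\frac{n-x}H\Big)e(n\alpha)=(N\cL/2)^{1/2}f(\alpha;\xi).
\]
In what follows $N$ is large in terms of $\eta$, and the implied constants do not depend on $\eta$ or $\xi$. With $G$ as in Theorem 1, we see from (5) that
\[
\int_0^1S_x\overline G=\sum_n\Lambda(n)w\Big(\frac{n-x}H\Big)
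\int_{-\Delta}^\Delta e\big((n-x)t\big)\,dt\ \sum_q\frac{\lambda(q)c_q(n)}q.
\]
For $|n-x|\le H$ the integral over $t$ lies between $\Delta$ and $2\Delta$. If such an $n$ is prime, then it exceeds every $q$ that occurs, and so $c_q(n)=\mu(q)$. By (7) and the prime number theorem, the primes contribute $\gg\Delta H\cL\gg\cL$. Since $|c_q(n)|\le(q,n)$, the higher prime powers contribute $O(\Delta N^{1/2}\cL^2)$, which is negligible.

By (8) we have $\|G\|_4\ll(\cL/H)^{1/2}$. H\"older's inequality therefore gives $\|S_x\|_{4/3}\gg(H\cL)^{1/2}$. But $\|S_x\|_{4/3}^2\le\|S_x\|_1\|S_x\|_2$ and $\|S_x\|_2\ll(H\cL)^{1/2}$. Hence $\|S_x\|_1\gg(H\cL)^{1/2}$, and so
\[
\int_{1/3}^{2/3}\!\int_0^1|f(\alpha;\xi)|\,d\alpha\,d\xi\gg\eta^{1/2}.
\]
For small $\eta$ this contradicts Lemma 6, and Theorem 2 is proved.

\medskip
Corollary 1 follows from Theorem 2 by [3, Corollary 1]. We include a short version of that argument. Put $y=N^{1/2}\cL^2$, and let $\fS_y$ be the series in (1) restricted to $q\le y$. Montgomery \& Vaughan [16] showed that $\fS(h)-\fS_y(h)\ll d(|h|)(\log\log3y)^2/y$, where $d$ is the divisor function. Hence
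\[
\sum_{1\le|h|\le N}(N-|h|)^2\big(\fS(h)-\fS_y(h)\big)^2\ll N^2.
\]
Let
\[
V(\alpha)=\sum_{|h|\le N}(N-|h|)\fS_y(h)e(h\alpha)
=\sum_{q\le y}\frac{\mu(q)^2}{\phi(q)^2}\sum_{\substack{a\bmod q\\(a,q)=1}}
\Big|\sum_{n\le N}e\big(n(\alpha-a/q)\big)\Big|^2,
\]
and let $a_0=\sum_{n\le N}\Lambda(n)^2-N\fS_y(0)$. Since $\sum_{q\le t}\mu(q)^2/\phi(q)=\log t+O(1)$, we have $a_0\sim N\cL/2$. By Parseval's identity,
\[
\big\||S|^2-V-a_0\big\|_2\ll E(N)^{1/2}+N.\tag{21}
\]
The function $V$ is nonnegative. In $\int_{\mathfrak m}V$ the terms with $q\le Q$ contribute $O(N)$, and those with $Q<q\le y$ contribute $O(N\log\cL)$.

If $E(N)=o(N^2\cL^2)$ along a sequence, then (21) gives $\int_{\mathfrak m}\big||S|^2-N\cL/2\big|=o(N\cL)$. Hence $\|S\|_1\ge(1-o(1))(N\cL/2)^{1/2}$ along that sequence, contrary to Theorem 2. This proves Corollary 1.

\section*{3. Proof of Theorem 3}

We need a mean value of the singular series, and a lower bound for character sums over primes.

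\begin{lemma}
Let $q$ and $W$ be coprime and squarefree, and let $(a,q)=1$. For $t\ge1$,
\[
\sum_{\substack{n\le t\\W\mid n}}\fS(n)e(an/q)=\frac t{\phi(W)\phi(q)^2}+O_\varepsilon(qt^\varepsilon).
\]
\end{lemma}

\begin{proof}
By (1) we have $\fS(n)=\sum_{d\mid n}s(d)$, where
\[
s(d)=\mu(d)^2\prod_{p\mid d}\frac p{(p-1)^2}\prod_{p\nmid d}\Big(1-\frac1{(p-1)^2}\Big)\ll d^{\varepsilon-1}.
\]
The sum of $e(an/q)$ over the multiples $n\le t$ of $[d,W]$ is $t/[d,W]+O(1)$ if $q\mid d$, and is $O(q)$ otherwise. We sum over $d\le t$ and complete the main term, to obtain
\[
t\sum_{d:\,q\mid d}\frac{s(d)}{[d,W]}+O(qt^\varepsilon).
\]
This series is an Euler product. Its factor at $p$ is $(p-1)^{-2}$ if $p\mid q$, is $(p-1)^{-1}$ if $p\mid W$, and is $1$ otherwise.
\end{proof}

Fix an even smooth real function $K$ supported in $[-\frac12,\frac12]$, with $K(0)>0$ and with $\widehat K(\gamma)=\int K(v)e^{i\gamma v}\,dv\ge0$ for all real $\gamma$. Put
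\[
f_\chi(u)=\sum_m\frac{\Lambda(m)\chi(m)}{m^{1/2}}K(\log m-u).
\]
Let $Q$ be large, and let $W$ be the product of the primes up to $\frac12\log Q$. Then $W\le Q$ and $W/\phi(W)\asymp\log\log Q$. Let $\mathcal Q$ be the set of squarefree $q\in(Q^{1/2},Q]$ that are prime to $W$.

\begin{lemma}
Suppose that the Riemann Hypothesis holds for the primitive $L$-functions with conductor in $\mathcal Q$. Then there is a $u$ with $20\log Q\le u\ll\log Q$ such that
\[
\sum_{q\in\mathcal Q}\frac1{q^2}\sumstar_{\chi\bmod q}|f_\chi(u)|^2\gg\frac{\phi(W)}W(\log Q)^2.
\]
\end{lemma}

\begin{proof}
Let $\chi$ be primitive modulo $q\in\mathcal Q$. Put
\[
Z(u)=\sum_\gamma\widehat K(\gamma)e^{i\gamma u},\qquad I_\chi(T)=\int_0^T|Z(u)|^2\,du,
\]
where $\frac12+i\gamma$ runs over the nontrivial zeros of $L(s,\chi)$, with multiplicity. Weil's explicit formula [12, \S5.5] gives
\[
Z(u)=K(u)\log q-f_\chi(u)+O(1)\qquad(u\ge0).\tag{22}
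\]
In particular $\sum_\gamma\widehat K(\gamma)\gg\log q$, since $f_\chi(0)=0$. There are $O(\log q(|t|+2))$ zeros with $|\gamma-t|\le1$, so $\sum_\gamma\widehat K(\gamma)^{1/2}\ll\log q$. By H\"older's inequality, $\sum_\gamma\widehat K(\gamma)^2\gg\log q$.

The function $(1-|u|/T)_+$ has a nonnegative Fourier transform, and $|Z(u)|$ is even. Keeping only the diagonal terms, we find that
\[
2I_\chi(T)\ge\int_{-T}^T\Big(1-\frac{|u|}T\Big)|Z(u)|^2\,du\ge T\sum_\gamma\widehat K(\gamma)^2\gg T\log q.\tag{23}
\]
By the same positivity, the integral in (23) does not increase when $Z$ is translated. (This is the majorant principle of [14, Chapter 7].) Hence the integral of $|Z|^2$ over any interval of length $T$ is at most $4I_\chi(T)$.

If $0\le u\le\log q-1$, then $f_\chi(u)$ involves only $m<q$. By orthogonality $\sum_{\chi\bmod q}|f_\chi(u)|^2\ll q\log q$ for these $u$. From (22) and the preceding paragraph it follows that
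\[
\sumstar_{\chi\bmod q}I_\chi(20\log Q)\ll\sumstar_{\chi\bmod q}I_\chi(\log q-1)\ll q(\log Q)^2.\tag{24}
\]

The number of primitive characters modulo $q$ is $\prod_{p\mid q}(p-2)$. This is $\gg q$, since every prime factor of $q$ exceeds $\frac12\log Q$. Take $T=C\log Q$ in (23), where $C$ is a sufficiently large constant. We sum over $\chi$, subtract (24), and use (22) again, to obtain
\[
\sumstar_{\chi\bmod q}\int_{20\log Q}^{C\log Q}|f_\chi(u)|^2\,du\gg q(\log Q)^2.\tag{25}
\]
By the sieve of Eratosthenes, the sum of $1/q$ over the $q\in(Q^{1/2},Q]$ prime to $W$ is $\sim\frac12(\phi(W)/W)\log Q$. Those $q$ that are not squarefree contribute $O(1)$. The lemma follows on dividing (25) by $q^2$ and summing over $\mathcal Q$.
\end{proof}

To prove Theorem 3, put $\mathcal E(n)=R(n)-n\fS(n)$. We may assume that $\mathcal E(n)\ll_\varepsilon n^{1/2+\varepsilon}$ for every $\varepsilon>0$, since otherwise there is nothing to prove.

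Fix a squarefree $q$, and let $(a,q)=1$. By Lemma 7 with $W=1$ and partial summation,
\[
\Big(\sum_m\Lambda(m)e(am/q)e^{-m/N}\Big)^2=\sum_nR(n)e(an/q)e^{-n/N}
=\frac{N^2}{\phi(q)^2}+O_q(N^{3/2+\varepsilon})
\]
for real $N\ge1$. By the prime number theorem for progressions, the sum in parentheses is $\sim\mu(q)N/\phi(q)$. It is therefore $\mu(q)N/\phi(q)+O_q(N^{1/2+\varepsilon})$. If $\chi$ is primitive modulo $q$, we multiply by $\overline\chi(a)$ and sum over $a$ to find that
\[
\sum_m\Lambda(m)\chi(m)e^{-m/N}=\delta_\chi N+O_q(N^{1/2+\varepsilon}).
\]
The integral of the left side against $N^{-s-1}\,dN$ over $(0,\infty)$ is $-\Gamma(s)L'(s,\chi)/L(s,\chi)$. Hence $L(s,\chi)$ has no zero with $\operatorname{Re}s>1/2$.

Thus Lemma 8 applies. Let $u$ be as in that lemma, and put $N=e^u$. Then $W\le Q\le N^{1/20}$ and $\log N\asymp\log Q$. Let $\vartheta$ be a reduced fraction with squarefree denominator $k\le N$. The Riemann Hypothesis for the characters modulo $k$ gives
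\[
\sum_{m\le t}\Lambda(m)e(m\vartheta)=\frac{\mu(k)}{\phi(k)}t+\rho(t),
\qquad\rho(t)\ll k^{1/2}N^{1/2+\varepsilon}\quad(0\le t\le2N).
\]
Put $U(t)=t^{-1/2}K(\log t)$ and $V=-U'$. Both are supported in $[\frac12,2]$, and $\int_0^\infty V((m+t)/N)\,dt=NU(m/N)$. We insert the last display in both variables of $R(n)$. The term containing $d\rho(t)\,d\rho(t')$ is $O(kN^{1+\varepsilon})$, on integrating by parts in each variable. Hence
\[
\begin{aligned}
\sum_nR(n)e(n\vartheta)V(n/N)&=\frac{2\mu(k)N}{\phi(k)}\sum_m\Lambda(m)e(m\vartheta)U(m/N)\\
&\qquad-\frac{N^2}{\phi(k)^2}\int_0^\infty U(t)\,dt+O(kN^{1+\varepsilon}).
\end{aligned}\tag{26}
\]

Let $q\in\mathcal Q$ and $(a,q)=1$. We average (26) over $\vartheta=a/q+j/W$, as $j$ runs modulo $W$. On the left this selects the multiples of $W$. On the right $k=qs$, where $s$ is the denominator of $j/W$, and we use the identity
\[
\frac1W\sum_{s\mid W}\frac{\mu(s)c_s(m)}{\phi(s)}=\frac{\mathbf 1_{(m,W)=1}}{\phi(W)}.
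\]
The condition $(m,W)=1$ may be dropped at a cost $O(N\log W)$. We then subtract the corresponding sum with $n\fS(n)$ in place of $R(n)$, which is evaluated by Lemma 7. The result is
\[
\sum_{W\mid n}\mathcal E(n)e(an/q)V(n/N)
=\frac{2\mu(q)N}{\phi(q)\phi(W)}\sum_m\Lambda(m)e(am/q)U(m/N)+B+O(qWN^{1+\varepsilon}),
\]
where $B$ does not depend on $a$.

Let $\chi$ be primitive modulo $q$. We multiply by $\overline\chi(a)/\tau(\overline\chi)$ and sum over $a$. Since $q>1$, the term $B$ disappears, and
\[
\sum_{W\mid n}\mathcal E(n)\chi(n)V(n/N)=\frac{2\mu(q)N^{3/2}}{\phi(q)\phi(W)}f_\chi(u)+O(Q^2WN^{1+\varepsilon}).\tag{27}
\]

Let $M$ be the maximum of $|\mathcal E(n)|$ for $N/2\le n\le2N$. We write $n=Wl$ in (27), and apply the large sieve for primitive characters to the sum over $l$. As $Q^2\le N/W$, the sum of the squared moduli of the left sides, over all $q\in\mathcal Q$ and all $\chi$, is $\ll(N/W)^2M^2$. Consequently
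\[
N\Big(\frac W{\phi(W)}\Big)^2\sum_{q\in\mathcal Q}\frac1{q^2}\sumstar_{\chi\bmod q}|f_\chi(u)|^2
\ll M^2+Q^6W^4N^{2\varepsilon}.
\]
The last term is at most $N^{1/2+2\varepsilon}$. By Lemma 8 we conclude that
\[
M^2\gg\frac W{\phi(W)}N(\log N)^2\gg N(\log N)^2\log\log N.
\]
Since $Q$, and with it $N$, may be taken arbitrarily large, Theorem 3 follows.

\begin{thebibliography}{20}

\bibitem{1} G. Bhowmik and I. Z. Ruzsa, \emph{Average Goldbach and the quasi-Riemann hypothesis}, Anal. Math. 44 (2018), 51--56.

\bibitem{2} E. Bombieri and H. Davenport, \emph{On the large sieve method}, Abhandlungen aus Zahlentheorie und Analysis zur Erinnerung an Edmund Landau, Berlin, 1968, 9--22.

\bibitem{3} L. Chou, S. Haag, J. Huryn and A. Ledoan, \emph{The error term in counting prime pairs}, arXiv:2308.14888 (2023).

\bibitem{4} T. Erd\'elyi, \emph{The phase problem of ultraflat unimodular polynomials: the resolution of the conjecture of Saffari}, Math. Ann. 321 (2001), 905--924.

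\bibitem{5} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. 11 (1970), 329--339.

\bibitem{6} D. A. Goldston, \emph{On the pair correlation conjecture for zeros of the Riemann zeta-function}, J. Reine Angew. Math. 385 (1988), 24--40.

\bibitem{7} D. A. Goldston, \emph{The major arcs approximation of an exponential sum over primes}, Acta Arith. 92 (2000), 169--179.

\bibitem{8} W. T. Gowers, \emph{A new proof of Szemer\'edi's theorem}, Geom. Funct. Anal. 11 (2001), 465--588.

\bibitem{9} A. Granville, \emph{Refinements of Goldbach's conjecture, and the generalized Riemann hypothesis}, Funct. Approx. Comment. Math. 37 (2007), 159--173.

\bibitem{10} B. Green and T. Tao, \emph{Quadratic uniformity of the M\"obius function}, Ann. Inst. Fourier 58 (2008), 1863--1935.

\bibitem{11} G. H. Hardy and J. E. Littlewood, \emph{Some problems of `Partitio Numerorum' III: On the expression of a number as a sum of primes}, Acta Math. 44 (1923), 1--70.

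\bibitem{12} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., Providence, 2004.

\bibitem{13} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an, \emph{On a problem of K. Zarankiewicz}, Colloq. Math. 3 (1954), 50--57.

\bibitem{14} H. L. Montgomery, \emph{Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis}, CBMS 84, Amer. Math. Soc., Providence, 1994.

\bibitem{15} H. L. Montgomery and K. Soundararajan, \emph{Primes in short intervals}, Comm. Math. Phys. 252 (2004), 589--617.

\bibitem{16} H. L. Montgomery and R. C. Vaughan, \emph{Error terms in additive prime number theory}, Quart. J. Math. Oxford (2) 24 (1973), 207--216.

\bibitem{17} H. L. Montgomery and R. C. Vaughan, \emph{The exceptional set in Goldbach's problem}, Acta Arith. 27 (1975), 353--370.

\bibitem{18} H. L. Montgomery and R. C. Vaughan, \emph{On the distribution of reduced residues}, Ann. of Math. (2) 123 (1986), 311--333.

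\bibitem{19} S. Peluse and S. Prendiville, \emph{Quantitative bounds in the nonlinear Roth theorem}, Invent. Math. 238 (2024), 865--903.

\bibitem{20} R. C. Vaughan, \emph{The $L^1$ mean of exponential sums over primes}, Bull. London Math. Soc. 20 (1988), 121--123.

\end{thebibliography}

\end{document}
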